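\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand\F{\mathcal F}
\newcommand\Z{\mathcal Z}
\newcommand\M{\mathcal M}
\newcommand\E{\mathcal E}
\newcommand\A{\mathcal A}
\newcommand\N{\mathcal N}
\newcommand\Lx{\mathcal L}
\newcommand\Ree{\operatorname{Re}}
\newcommand\dd{\,\mathrm d}
\allowdisplaybreaks

\begin{document}
\title[The optimal LSD remainder for $L$-functions]{The optimal remainder in the Landau--Selberg--Delange method for products of Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the partial sums of a Dirichlet series that behaves like a product of complex powers of the $L$-functions modulo $q$, uniformly for $q$ up to a power of $x$. This sharpens the main theorem of a recent paper of Singha Roy. Our remainder has two terms. One has the size of the first omitted term of the expansion, and the other comes from smooth numbers. We show that both are best possible up to the constants in them, and we find the optimal exponent in the second for almost all moduli. As an application, Landau's formula for the number of integers with prime factors in a given set of classes modulo $q$ holds for all such sets when $\log q\le\sqrt{(2-\epsilon)\log x\log\log x}$, and the constant $2$ is sharp. The optimal results use the recent zero-free half-plane for Dirichlet $L$-functions. The underlying general theorem needs only classical results.
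\end{abstract}
\maketitle

\section{Introduction}
The Landau--Selberg--Delange (LSD) method \cite{Landau,Selberg54,Delange} turns a factorization $\sum_n a_nn^{-s}=\zeta(s)^\alpha G(s)$ into an expansion of $S(x):=\sum_{n\le x}a_n$ in descending powers of $\log x$. The standard form is \cite[Theorem II.5.2]{Ten}, and versions with weaker hypotheses are in \cite{GK,BT}. Problems with congruence conditions on prime factors lead instead to
\begin{equation}\label{eq:setup}
\sum_n\frac{a_n}{n^s}=\F(s)G(s)\quad(\Ree s>1),\qquad \F(s):=\prod_{\chi\bmod q}L(s,\chi)^{\alpha_\chi},
\end{equation}
and one wants to let $q\ge3$ grow with $x$. For Landau's problem, Chang and Martin \cite{CM} reached $q\le(\log x)^{1/2-\epsilon}$. Singha Roy \cite[Theorem 1.1]{SR} treated \eqref{eq:setup} in general. His applications allow $q\le(\log x)^K$, and $q\le\exp(c\sqrt{\log x})$ if there is no Siegel zero.

Since then, OpenAI \cite[Theorem 1.1]{QRH} has proved that
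\begin{equation}\label{eq:QRH}
L(s,\chi)\ne0\quad\text{for every Dirichlet character $\chi$ and all $s$ with }\Ree s>7/8;
\end{equation}
see \cite{Liu} for a refinement. This disposes of the Siegel zero in \cite{SR}, but the remainder there still contains a term of size at least
\[
x(\log x)\exp\big(-c\min\{\sqrt{\log x},\,\log x/\log q\}\big),
\]
as well as superfluous powers of $\log q$. Two questions remain.
\begin{enumerate}
\item[(i)] What is the true size of the remainder?
\item[(ii)] For which $q$ is $S(x)$ asymptotic to the leading term?
\end{enumerate}
We answer both up to constants.

Our method is to remove from $\F$ the primes up to a power of $q\log x$. The logarithm of what is left is a sum over zeros, by an identity of Selberg \cite{Selberg46}. The idea of combining this identity with a log-free zero density estimate in the present setting is due to Singha Roy, who follows Scourfield. Removing the primes up to $q^{O(1)}$ is familiar from \cite{Kou}, and keeping a loop integral as the main term is classical, see \cite{Ram}. The additional points here are a bound for the sum over zeros in mean, which loses no logarithm, and the separation of the small primes into a secondary term. This term is what limits the range of $q$.

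\subsection{The main results: The optimal remainder}
Put
\[
\varrho(n):=\sum_\chi\alpha_\chi\chi(n),\qquad \alpha:=\alpha_{\chi_0},\qquad \lambda:=1+\max_a|\varrho(a)|,\qquad \theta:=\frac1{\varphi(q)}\sum_{a\bmod q}|\varrho(a)|.
\]
Thus $\varrho$ is an arbitrary function on the coprime classes, and $\lambda$ is the parameter $\lambda_q$ of \cite{SR}. By orthogonality, $|\alpha_\chi|\le\theta\le\lambda$ and $\sum_\chi|\alpha_\chi|^2\le\lambda^2$. Let $\Z(s):=(s-1)^\alpha\F(s)$, let $\mu_j$ be the Taylor coefficients of $\Z(s)G(s)/s$ at $s=1$, and put
\[
\Sigma_N(x):=\frac{x}{(\log x)^{1-\alpha}}\sum_{j=0}^N\frac{\mu_j(\log x)^{-j}}{\Gamma(\alpha-j)}.
\]
If $G(s)=\sum_m g_mm^{-s}$, write $\|G\|:=\sum_m|g_m|m^{-7/8}$. For example, $\|G\|\ll_k1$ when $a_n$ is multiplicative, $a_p=\varrho(p)$, and $|a_n|$ is at most the $k$-fold divisor function. Finally, put
\[
u:=\frac{\log x}{\log(q\log x)},\qquad \Pi:=\exp\Big(\sum_{p\le q\log x}\frac{|\varrho(p)|}p\Big).
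\]

\begin{thm}\label{thm:main}
Fix $K\ge1$. Assume \eqref{eq:setup}, with $|\alpha|\le K$ and $\|G\|<\infty$. Uniformly in $q\ge3$, in the exponents $\alpha_\chi$, in $x\ge q^\lambda$ and in $N\ge0$, we have
\begin{equation}\label{eq:main}
S(x)-\Sigma_N(x)\ll\|G\|\,(\E_1+\E_2),
\end{equation}
where
\begin{align*}
\E_1&:=\frac{|\alpha\Z(1)|\,x}{(\log x)^{1-\Ree\alpha}}\left\{\frac{C(N+1)}{\log x}\left(1+\frac{\log q}{\log(1+(N+1)/\lambda)}\right)\right\}^{N+1},\\
\E_2&:=C^\lambda\,\frac{\Pi x}{\log x}\Big(1+\frac u\lambda\Big)^{-cu}.
\end{align*}
Here $c>0$ is absolute, while $C$ and the implied constant depend only on $K$.
\end{thm}

There is no growth hypothesis on $a_n$, no majorizing sequence, and no sum over a short interval. For fixed $N$, the term $\E_1$ saves $(\lambda\log q/\log x)^{N+1}$, with no other loss in $q$. For bounded $\lambda$, the term $\E_2$ saves a power of $x$ throughout the Siegel--Walfisz range. For large moduli we can be precise about $c$.

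\begin{thm}\label{thm:c}
Assume in addition that $q\ge\exp((\log x)^{2/3})$, and let $C$ and the implied constant depend on $c$.

$\mathbf{(1)}$ Estimate \eqref{eq:main} holds with any fixed $c<6/7$.

$\mathbf{(2)}$ It holds with any fixed $c<1$ for all $q$ outside a set that depends only on $c$ and has $O(Q^{1-\xi})$ elements up to $Q$, for some $\xi=\xi(c)>0$.
\end{thm}

Neither error term can be improved in shape.

\begin{thm}\label{thm:sharp}
$\mathbf{(1)}$ There is an absolute $c'>0$ with the following property. For each large prime $q$ and each $\lambda\in[5/2,q^{1/8}]$, there are exponents $\alpha_\chi$ having this value of $\lambda$ and having $\alpha\in[1/2,3/4]$, such that for $G=1$, all $x\ge3$ and all $0\le N\le q^{c'}-1$, the first omitted term $|\Sigma_{N+1}(x)-\Sigma_N(x)|$ is at least $\E_1$ with $c'$ in place of $C$.

$\mathbf{(2)}$ If $c>1$, then \eqref{eq:main} fails along every infinite sequence of prime moduli, even for $\lambda=2$, $N=0$ and $q\ge\exp((\log x)^{2/3})$.
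\end{thm}

The answer to question (ii) depends on whether $\varrho$ is nonnegative.

\begin{cor}\label{cor:range}
Fix a large $K$, and consider the sequences with $\lambda\le K$, $\|G\|\le K$ and $|G(1)/\Gamma(\alpha)|\ge1/K$. For large $x$, the formula
\begin{equation}\label{eq:asymp}
S(x)=\Sigma_0(x)\Big(1+O\Big(\frac{\log q}{\log x}\Big)\Big)
\end{equation}
holds uniformly in the following ranges.

$\mathbf{(1)}$ If $\varrho\ge0$, it holds for $q\le x^{1/K}$. The relative error is attained, so $q=x^{o(1)}$ is the exact range in which $S(x)\sim\Sigma_0(x)$ uniformly.

$\mathbf{(2)}$ In general, it holds for $\log q\le c_K\log x\log_3x/\log_2x$, with some $c_K>0$. On the other hand, fix $\epsilon\in(0,1)$. For primes $q\le x$ with $\log q\ge(1+\epsilon)\log x\log_3x/\log_2x$, there are sequences in this class with $|S(x)/\Sigma_0(x)|\to\infty$ as $x\to\infty$.
\end{cor}

These four results, and Theorem \ref{thm:Landau} below, use \eqref{eq:QRH}, whose proof is at present a preprint. Some such input is necessary. Indeed, take $\F=L(s,\chi_0)^{1/2}/L(s,\chi)$ with $\chi\ne\chi_0$, take $G=1$, and let $x\to\infty$ in \eqref{eq:main}. This bounds $\limsup|\mu_j|^{1/j}$ absolutely, so $L(s,\chi)\ne0$ in a fixed disc about $1$.

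We do not determine the best $C$ or $c_K$, and we do not reach every $c<1$ for every modulus. The proof shows that the density hypothesis would remove the exceptional set in Theorem \ref{thm:c}(2). (A proof of the Generalized Riemann Hypothesis is claimed in \cite{LiuGRH}. We have not checked it and do not use it.)

\subsection{The main results: Arbitrary zero-free regions}
The results of this subsection do not depend on \eqref{eq:QRH}. Let $T\ge3$, $y>1$ and $1/\log y\le\delta\le1/9$, and let $\beta+i\gamma$ denote a zero of $\prod_\chi L(s,\chi)$. We call $(\delta,T,y)$ \textsf{admissible} in either of the following cases.
\begin{enumerate}
\item[(I)] $y\ge(qT)^{100}$, and every zero with $|\gamma|\le T+1$ has $\beta\le1-\delta-1/\log y$, except possibly for a real zero $\eta_e\ge1-\delta+1/\log y$.
\item[(II)] $y\ge(q\log T)^{100}$, and every zero has $\beta\le7/8$.
\end{enumerate}
We call the triple \textsf{regular} if $\eta_e$ is absent. In case (II) we have $\log y>100$, so the condition on the zeros in (I) holds with no exception.

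Write $\Lambda_1(n):=\Lambda(n)/\log n$, with $\Lambda_1(1):=0$. With $C_0$ a large absolute constant, put
\[
E:=\exp\Big(\sum_{n\le y}\frac{|\varrho(n)|\Lambda_1(n)}{n^{1-\delta}}+C_0\theta y^\delta\Big),\qquad
\M_\delta(x):=\frac1{2\pi i}\oint_{|s-1|=\delta}\F(s)G(s)x^s\frac{\mathrm ds}s.
\]
The loop runs anticlockwise from $1-\delta-i0$ to $1-\delta+i0$, and it encloses $\eta_e$ if this is present. Put $y_1:=\sqrt y$ and
\[
\tau(n):=\min\Big\{1,\frac{\log^+(y/n)}{\log(y/y_1)}\Big\},\qquad \F_y(s):=\exp\Big(\sum_{n\le y}\frac{\tau(n)\varrho(n)\Lambda_1(n)}{n^s}\Big).
\]
The coefficients of $\F_y$ are supported on $y$-smooth numbers. Let $S_y(x)$ be the sum of the coefficients of $\F_yG$ up to $x$.

\begin{thm}\label{thm:loop}
Assume \eqref{eq:setup}. Let $(\delta,T,y)$ be admissible and let $x\ge3$. The following estimates hold with absolute implied constants, for arbitrary exponents $\alpha_\chi$.

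$\mathbf{(1)}$ Suppose that $G$ is analytic and $|G|\le\Omega_0$ for $\sigma\ge1-\delta$, $|t|\le T$, and that $\sum_{n\le X}|a_n|\le\kappa X$ for all $X\ge1$. Then for $0<h\le x/2$,
\[
S(x)-\M_\delta(x)\ll\sum_{|n-x|\le h}|a_n|+\frac{\kappa x^2\log x}{Th}+\Omega_0E\Big(\frac xT+x^{1-\delta}\log T\Big).
\]

$\mathbf{(2)}$ Suppose that $\|G\|<\infty$, $y\ge\lambda^{100}$ and $T\ge qx^{\delta+\varpi}(\log x)^2$, where $\varpi:=2\log\lambda/\log y$. Then
\[
S(x)=\M_\delta(x)+S_y(x)+O\big(\|G\|\,\theta\delta y^\delta Ex^{1-\delta}\big),\qquad S_y(x)\ll\|G\|\,\frac{\lambda y^\delta Ex^{1-\delta}}{\log x}.
\]
\end{thm}

For a direct comparison with \cite{SR}, fix $c_0\in(0,1/3)$ and a nondecreasing function $\Omega$. Property $\mathcal P$ of that paper asks that $G$ be analytic, with $|G(s)|\le\Omega(|t|)$, in the region $\sigma>1-c_0/\log(q(|t|+1))$.

\begin{cor}\label{cor:P}
Fix $K\ge1$ and $\epsilon\in(0,1)$. Assume \eqref{eq:setup} with property $\mathcal P$, that no $L(s,\chi)$ modulo $q$ vanishes in the above region, that $|\alpha|\le K$, and that $\sum_{n\le X}|a_n|\le\kappa X$ for all $X\ge1$. Uniformly in $3\le q,T\le x$, $0<h\le x/2$ and $N\ge0$,
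\begin{multline*}
S(x)-\Sigma_N(x)\ll\sum_{|n-x|\le h}|a_n|+\frac{\kappa x^2\log x}{Th}+\Omega(T)(C\log qT)^\lambda\Big(\frac xT+x^{1-(1-\epsilon)c_0/\log(3qT)}\Big)\\
+\Omega(1)\,C^\lambda\frac{|\alpha\Z(1)|\,x}{(\log x)^{1-\Ree\alpha}}\,N!\left(\frac{\log9q}{(1-\epsilon)c_0\log x}\right)^{N+1}.
\end{multline*}
Here $C$ and the implied constant depend only on $c_0$, $K$ and $\epsilon$.
\end{cor}

In the same situation, \cite[Theorem 1.1]{SR} requires $q<x^{c_0/8\lambda}$, and its contour enters the region only to depth $c_0/(8\lambda\log qT)$. The depth $c_0/\log q$ is the limit under property $\mathcal P$. To see this, take all $\alpha_\chi=0$, and let $a_n=x^{-c_0/\log q}$ on $(x/2,x]$ and $a_n=0$ elsewhere. Then $\Omega\ll1$, $\Sigma_N(x)=0$ and $S(x)\asymp x^{1-c_0/\log q}$. This is why Theorem \ref{thm:main} assumes more about $G$.

The factorization $\F(\nu s)G(s)$ allowed in \cite{SR} is also covered. Our proofs permit the indices of $a_n$ and $g_m$ to run over any subset of $[1,\infty)$ without limit points. One may therefore replace $s,n,x$ by $s/\nu,n^{1/\nu},x^{1/\nu}$.

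\subsection{Integers with prime factors in prescribed progressions}
Let $\A$ be a nonempty set of coprime classes modulo $q$. Let $\N(x)$ count the $n\le x$ whose prime factors all lie in $\A$, and let $\N_Y(x)$ count those which are also $Y$-smooth. Here $\varrho=1_\A$ and $\alpha=\theta=|\A|/\varphi(q)$, and $\Sigma_0(x)$ is Landau's main term. Corollary \ref{cor:range}(1) settles the case $\alpha\gg1$. For arbitrary sets there is a different threshold, and a corrected formula valid beyond it.

\begin{thm}\label{thm:Landau}
Fix $\epsilon\in(0,1)$ and let $3\le q\le x$.

$\mathbf{(1)}$ With $Y:=(q\log x)^{300}$, we have uniformly in $q$ and $\A$
\[
\N(x)=\Sigma_0(x)\Big(1+O\Big(\frac{\log q}{\log x}\Big)\Big)+\N_Y(x).
\]

$\mathbf{(2)}$ If $\log q\le\sqrt{(2-\epsilon)\log x\log_2x}$, then the term $\N_Y(x)$ may be omitted.

$\mathbf{(3)}$ For primes $q$ with $\log q\ge\sqrt{(2+\epsilon)\log x\log_2x}$, there are sets $\A$ such that $\N(x)/\Sigma_0(x)\to\infty$ as $x\to\infty$.
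\end{thm}

\subsection*{Notation and Conventions}
We write $s=\sigma+it$, $\Lx:=\log x$ and $\ell:=\log y$. We use $\log_k$ for the iterated logarithm, and $\log^+:=\max\{\log,0\}$. Sums over zeros $\rho=\beta+i\gamma$ count multiplicity and include the trivial zeros and the zeros on $\sigma=0$ of imprimitive $L$-functions. The number of $z$-smooth integers up to $X$ is $\Psi(X,z)$. Dickman's function is $\rho_{\rm D}$, and $\rho_{\rm D}(v)=v^{-(1+o(1))v}$ as $v\to\infty$.

\section{Analytic inputs: Removing the small primes}\label{sec:inputs}
Let $(\delta,T,y)$ be admissible. We have $\F=\F_ye^P$, where
\[
P(s):=\sum_n\frac{(1-\tau(n))\varrho(n)\Lambda_1(n)}{n^s}\qquad(\sigma>1).
\]
As $\log\F_y$ is entire, $P$ continues analytically to the region $\mathcal R$ obtained by slitting $\{\sigma\ge1-\delta,\ |t|\le T\}$ along $[1-\delta,1]$. Put $k(z):=(y^z-y_1^z)/(z^2\log(y/y_1))$. Away from zeros and poles, Selberg's identity \cite{Selberg46} reads
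\[
\sum_n\frac{\tau(n)\chi(n)\Lambda(n)}{n^s}=-\frac{L'}L(s,\chi)+1_{\chi=\chi_0}\,k(1-s)-\sum_{\rho:\,L(\rho,\chi)=0}k(\rho-s).
\]
It follows on moving the line of integration in $-\frac1{2\pi i}\int\frac{L'}L(s+z,\chi)k(z)\dd z$ to the far left; this shift is carried out for all characters in \cite[\S2.2]{SR}. Hence
\begin{equation}\label{eq:Pprime}
P'(s)=\alpha k(1-s)-\sum_\chi\alpha_\chi\sum_{\rho:\,L(\rho,\chi)=0}k(\rho-s).
\end{equation}
We control this by means of
\[
W(t):=\frac{|\alpha|}{1+\ell^2t^2}+\sum_\chi|\alpha_\chi|\sum_{\rho:\,L(\rho,\chi)=0}\frac{y_1^{\beta-1}}{1+\ell^2(\gamma-t)^2}.
\]

\begin{lem}\label{lem:W}
We have
\begin{equation}\label{eq:W}
W(t)\ll\theta\quad(|t|\le T),\qquad\int_{-T}^T\frac{W(t)}{1+|t|}\dd t\ll\frac\theta\ell.
\end{equation}
\end{lem}
\begin{proof}
The first term of $W$ is acceptable. For each $\chi$ we have the classical bound
\begin{equation}\label{eq:zeros}
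\sum_{\beta\ge0}\frac1{1+(\gamma-t)^2}\ll\log(q(|t|+2)),
\end{equation}
and the remaining zeros are simple and lie at negative integers. So the zeros with $\beta\le7/8$ contribute $\ll\theta qy^{-1/16}\log(qT)$ to $W(t)$. This is $\ll\theta/(\ell\log T)$, because $(q\log T)^2\le y^{1/50}$. That settles case (II).

In case (I), put $V:=(qT)^2$. The zeros with $|\gamma|>V$ contribute
\[
\ll\theta q\log(qV)/(V\ell^2)\ll\theta/(\ell\log T)
\]
to $W(t)$. For the others we use Jutila's estimate \cite[Theorem 1]{Jutila}: for $4/5\le\sigma\le1$, the number of zeros of $\prod_\chi L(s,\chi)$ with $\beta\ge\sigma$ and $|\gamma|\le V$ is $\ll(qV)^{3(1-\sigma)}$. Since $(qV)^3\le y_1^{1/2}$, partial summation gives $\sum y_1^{\beta-1}\ll1$ over the zeros with $\beta>7/8$ and $|\gamma|\le V$. Each of them contributes at most $\theta y_1^{\beta-1}$ to $W(t)$, and at most $\pi\theta y_1^{\beta-1}/\ell$ to the integral.
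\end{proof}

\begin{prop}\label{prop:P}
For $s\in\mathcal R$ with $|s-1|\ge\delta$, including $s=1-\delta\pm i0$, we have
\[
P(s)\ll y^\delta y_1^{1-\delta-\sigma}W(t).
\]
In particular, $|P(s)|\le C_0\theta y^\delta$ and $|\F(s)|\le E$ for these $s$.
\end{prop}
\begin{proof}
For $\sigma\ge1-\delta$ and $\beta\le1$, both $y^{\beta-\sigma}$ and $y_1^{\beta-\sigma}$ are at most $y^\delta y_1^{\beta-1}y_1^{1-\delta-\sigma}$. If $|\rho-s|\ge1/\ell$, then $2\ell^2|\rho-s|^2\ge1+\ell^2(\gamma-t)^2$. Thus \eqref{eq:Pprime} gives
\[
P'(s)\ll\ell\,y^\delta y_1^{1-\delta-\sigma}W(t)
\]
at every point of $\mathcal R$ whose distance from $1$ and from all zeros is at least $1/\ell$.

Starting from the given $s$, move vertically away from the real axis until $|t|\ge1/\ell$, and then horizontally to $+\infty$, where $P$ tends to $0$. By admissibility, the distance condition holds along this path. The vertical part has length at most $1/\ell$, and $W$ changes on it by a bounded factor. Integrating $P'$ along the path proves the first assertion. The others follow from \eqref{eq:W}.
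\end{proof}

Near $s=1$ we compare $\Z(s)$ with $\Z(1)$. Define the increasing convex function
\[
\Theta_y(w):=\sum_{n\le y}\frac{|\varrho(n)|\Lambda_1(n)}n(n^w-1)+C_0\theta(y^w-1)\qquad(w\ge0).
\]
Since $(n^w-1)/\log n\le(y^w-1)/\ell$ for $2\le n\le y$, Mertens' theorem gives
\begin{equation}\label{eq:Theta}
\Theta_y(w)\ll\lambda(y^w-1),\qquad\Theta_y(\delta)\le\log E\le\sum_{p\le y}\frac{|\varrho(p)|}p+O(\lambda y^\delta).
\end{equation}

\begin{lem}\label{lem:Z}
Let $(R,3,y)$ be regular. For $|s-1|\le R$ we have
\[
\log\Z(s)=\log\F_y(s)-\alpha\log\ell+O(\theta y^{|s-1|}),\qquad|\Z(s)|\le|\Z(1)|\,e^{\Theta_y(|s-1|)}.
\]
In particular,
\begin{equation}\label{eq:Z1}
|\Z(1)|=\ell^{-\Ree\alpha}\exp\Big(\sum_{p\le y}\frac{\Ree\varrho(p)}p+O(\lambda)\Big).
\end{equation}
\end{lem}
\begin{proof}
The function $D(s):=P(s)+\alpha\log((s-1)\ell)$ is analytic in the disc, and $\log\Z=\log\F_y-\alpha\log\ell+D$. For $1/\ell\le w\le R$ the triple $(w,3,y)$ is regular, so Proposition \ref{prop:P} gives $D(s)\ll\theta y^w$ on $|s-1|=w$. Applying the maximum principle and Schwarz's lemma in $|s-1|\le1/\ell$, we find that $D(1)\ll\theta$, and that $D(s)-D(1)\ll\theta(y^{|s-1|}-1)$ throughout $|s-1|\le R$. It remains to note that $|n^{1-s}-1|\le n^{|s-1|}-1$.
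\end{proof}

\section{The loop integral and the secondary term: Proof of Theorem \ref{thm:loop}}\label{sec:loop}
We use Perron's formula in the form
\begin{equation}\label{eq:Perron}
\frac1{2\pi i}\int_{b-iT}^{b+iT}X^s\frac{\mathrm ds}s=1_{X\ge1}+O\Big(X^b\min\Big\{1,\frac1{T|\log X|}\Big\}\Big)\qquad(1<b\le2).
\end{equation}
Within $\mathcal R$, we deform the segment $[b-iT,b+iT]$ into the contour made of two horizontal segments at heights $\pm T$, two vertical segments on $\sigma=1-\delta$, and the loop $|s-1|=\delta$. Proposition \ref{prop:P} applies on all of these.

\subsection{Proof of part (1)}
Take $b=1+1/\Lx$. We have $|\log(x/n)|\gg h/x$ for $|n-x|>h$, and $\sum_n|a_n|(x/n)^b\ll\kappa x\Lx$. So the error from \eqref{eq:Perron} gives the first two terms. The horizontal segments contribute $\ll\Omega_0Ex/T$, the vertical segments contribute $\ll\Omega_0Ex^{1-\delta}\log T$, and the loop gives $\M_\delta(x)$. \qed

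\subsection{Proof of part (2)}
Write $e^{P(s)}-1=\sum_nh(n)n^{-s}$ and $H(X):=\sum_{n\le X}h(n)$. We claim that
\begin{equation}\label{eq:H}
H(X)-\frac1{2\pi i}\oint_{|s-1|=\delta}(e^{P(s)}-1)X^s\frac{\mathrm ds}s\ll\theta\delta y^\delta e^{C_0\theta y^\delta}X^{1-\delta}\qquad(0<X\le x).
\end{equation}
By Proposition \ref{prop:P} and the inequality $|e^P-1|\le|P|e^{|P|}$, we have on our contour
\begin{equation}\label{eq:eP}
e^{P(s)}-1\ll y^\delta e^{C_0\theta y^\delta}y_1^{1-\delta-\sigma}W(t).
\end{equation}
If $X\le y_1$, then $H(X)=0$ and $|X^s|y_1^{1-\delta-\sigma}\le X^{1-\delta}$ on the loop. The loop has length $2\pi\delta$, so \eqref{eq:H} holds.

Now let $y_1<X\le x$. The coefficient $h(n)$ is a sum over factorizations of $n$ into $j\ge1$ prime powers exceeding $y_1$, so that $j\le2\log n/\ell$. Comparison with $\exp(\sum_n\Lambda_1(n)n^{-s})=\zeta(s)$ gives
\begin{equation}\label{eq:h}
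|h(n)|\le\max|\varrho|\cdot\lambda^{2\log n/\ell}\le q\theta n^\varpi.
\end{equation}
We apply \eqref{eq:Perron} with $b=1+\varpi+1/\log X$. The error is
\[
\ll q\theta X^\varpi\Big(1+\frac{X\log X}T\Big)\ll\frac{\theta X^{1-\delta}}{\log X}\ll\theta\delta X^{1-\delta}.
\]
Here we used $\varpi\le1/50$, $q\le X^{1/50}$ and the hypothesis on $T$. By \eqref{eq:eP} and \eqref{eq:W}, the horizontal and vertical segments contribute
\[
\ll\theta y^\delta e^{C_0\theta y^\delta}\Big(\frac{X^{1+\varpi}}{T\log X}+\frac{X^{1-\delta}}\ell\Big).
\]
Since $T\ge X^{\delta+\varpi}$ and $1/\log X\ll1/\ell\le\delta$, this proves \eqref{eq:H}.

Write $\F_yG=\sum_mb_mm^{-s}$, and put $\Xi:=Ee^{-C_0\theta y^\delta}$. Then $\sum_m|b_m|m^{\delta-1}\le\|G\|\,\Xi$ and $S(x)-S_y(x)=\sum_mb_mH(x/m)$. Insert \eqref{eq:H} for every $m$, including $m>x$. The loop integrals add up to
\[
\frac1{2\pi i}\oint(\F(s)-\F_y(s))G(s)x^s\frac{\mathrm ds}s=\M_\delta(x),
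\]
because $\F_yG$ is analytic for $\sigma>7/8$. This proves the first assertion.

For the second we use Rankin's trick. Let $f(n)\ge0$ be the coefficients of $\exp(\sum_{d\le y}|\varrho(d)|\Lambda_1(d)d^{-s})$. They majorize those of $\F_y$, and $\sum_nf(n)n^{\delta-1}=\Xi$. Differentiating the series and applying Chebyshev's bound, we get for $X\ge1$
\[
\sum_{n\le X}f(n)\log n\le\lambda\sum_mf(m)\sum_{d\le\min\{y,X/m\}}\Lambda(d)\ll\lambda y^\delta\sum_mf(m)\Big(\frac Xm\Big)^{1-\delta}.
\]
Also $\log(2X/n)\ll(X/n)^{1-\delta}$ for $n\le X$. Hence $\sum_{n\le X}f(n)\ll\lambda y^\delta\Xi X^{1-\delta}/\log2X$. We take $X=x/m$, multiply by $|g_m|$ and sum over $m\le x$. The assertion follows, since $1/\log(2x/m)\ll(\log2m)/\Lx$ and $m^{\delta-1}\log2m\ll m^{-7/8}$. \qed

\section{Expanding the loop integral: Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:P}}\label{sec:expand}
The best radius for the expansion depends on $N$, whereas the best radius in Theorem \ref{thm:loop} depends on $x$. We therefore allow two radii.

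\begin{prop}\label{prop:expand}
Fix $K\ge1$ and $\epsilon\in(0,1)$. Let $(R,3,y)$ be regular, let $|\alpha|\le K$, and let $G$ be analytic with $|G|\le\Omega_0$ on $|s-1|\le R$. Then for $x\ge3$, $N\ge0$ and $r,\delta\in[1/(K\Lx),R]$,
\[
\M_\delta(x)-\Sigma_N(x)\ll\Omega_0|\alpha\Z(1)|\,x\Lx^{\Ree\alpha-1}\left\{\frac{e^{\Theta_y(r)}N!}{((1-\epsilon)r\Lx)^{N+1}}+\frac{e^{\Theta_y(\delta)}}{x^{(1-\epsilon)\delta}}\right\}.
\]
\end{prop}
\begin{proof}
Put $X:=r\Lx$, and let $f(z)=\sum_jf_jz^j$ be the value of $\Z(s)G(s)/s$ at $s=1+z/\Lx$. By Lemma \ref{lem:Z}, we have $|f|\le M:=2\Omega_0|\Z(1)|e^{\Theta_y(r)}$ on $|z|\le X$. Thus $|f_j|\le MX^{-j}$. Moreover $\M_r(x)-\Sigma_N(x)=x\Lx^{\alpha-1}\Delta(\alpha)$, where
\[
\Delta(a):=\frac1{2\pi i}\oint_{|z|=X}f(z)z^{-a}e^z\dd z-\sum_{j\le N}\frac{f_j}{\Gamma(a-j)}.
\]
We claim that $\Delta(a)\ll MX^{-N-1}\Gamma(N+K+3)$ for $|a|\le K$. If $1/K\le X\le1$, this follows by bounding each term, as Hankel's formula gives $1/\Gamma(a-j)\ll\Gamma(j+K+1)$.

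If $X>1$, Schwarz's lemma gives
\[
\Big|f(z)-\sum_{j\le N}f_jz^j\Big|\le(N+2)M(|z|/X)^{N+1}.
\]
Deform the loop to the unit circle together with both sides of $[-X,-1]$. For the terms $f_jz^j$ with $j\le N$, extend the segments to $-\infty$ and use Hankel's formula. We obtain
\[
\Delta(a)\ll\frac{(N+2)M}{X^{N+1}}\Big(1+\int_1^Xt^{N+1+K}e^{-t}\dd t\Big)+M\sum_{j\le N}\int_X^\infty\Big(\frac tX\Big)^jt^Ke^{-t}\dd t.
\]
Replacing $j$ by $N+1$ in the last integrals proves the claim.

With $f$ held fixed, $\Delta$ is entire and $\Delta(0)=0$. So Schwarz's lemma gives a further factor $|\alpha|$ in the bound for $\Delta(\alpha)$. As $\Gamma(N+K+3)\ll N!(1-\epsilon)^{-N}$, the difference $\M_r(x)-\Sigma_N(x)$ is acceptable.

Finally,
\[
\M_\delta(x)-\M_r(x)=\frac{\sin\pi\alpha}\pi\int_r^\delta\frac{\Z(1-w)G(1-w)}{1-w}\,w^{-\alpha}x^{1-w}\dd w.
\]
The function $\Theta_y(w)-(1-\epsilon/2)w\Lx$ is convex, so its maximum between $r$ and $\delta$ is at an endpoint. Also $\int_{1/(K\Lx)}^\infty w^{-\Ree\alpha}x^{-\epsilon w/2}\dd w\ll\Lx^{\Ree\alpha-1}$. The endpoint $\delta$ gives the second term in the proposition. The endpoint $r$ is absorbed by the first, since $e^{-v}\le(N+1)!\,v^{-N-1}$ for $v>0$.
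\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:main}
Let $(q\Lx)^{300}\le y\le(q\Lx)^{600}$. We prove the more precise estimates
\begin{equation}\label{eq:precise}
S(x)-S_y(x)-\Sigma_N(x)\ll\|G\|(\E_1+\theta\E_2),\qquad S_y(x)\ll\|G\|\,\E_2.
\end{equation}
They imply \eqref{eq:main} after doubling $C$, since $\theta\le2^\lambda$. By \eqref{eq:QRH}, case (II) is available, and \eqref{eq:Z1} gives, for all $x\ge q$,
\begin{equation}\label{eq:size}
|\Z(1)|\Lx^{\Ree\alpha}=u^{\Ree\alpha}\exp\Big(\sum_{p\le q\Lx}\frac{\Ree\varrho(p)}p+O(\lambda)\Big).
\end{equation}
Put $T:=x^4$, $y_0:=q^{200}$, $v:=\Lx/\ell$ and
\[
\delta:=\frac{1+\log^+(v/\lambda)}\ell,\qquad r:=\min\Big\{\frac19,\frac{\log(1+(N+1)/\lambda)}{\log y_0}\Big\}.
\]
Note that $v\asymp u\ge1/2$ and $\lambda\le\Lx/\log q$. It follows that $\delta\le1/300$, that $\delta\Lx\gg1$ and $r\Lx\gg1$, and that $(\delta,T,y)$ satisfies the hypotheses of Theorem \ref{thm:loop}(2). We apply that theorem, and then Proposition \ref{prop:expand} with the triple $(1/9,3,y_0)$, a small fixed $\epsilon$, and $K$ enlarged if necessary.

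By \eqref{eq:Theta} we have $\Theta_{y_0}(r)\ll N+1$, so the first term in the proposition is $\ll\|G\|\E_1$. Next, $\lambda y^\delta=e\max\{\lambda,v\}$. Hence
\[
E\le\Pi e^{O(\lambda+v)},\qquad\Theta_{y_0}(\delta)\ll\lambda+v,\qquad x^{-\delta}\le(1+v/\lambda)^{-v}.
\]
Together with \eqref{eq:size}, this shows that each of
\[
\delta\Lx y^\delta Ex^{-\delta},\qquad\lambda y^\delta Ex^{-\delta},\qquad|\Z(1)|\Lx^{\Ree\alpha}e^{\Theta_{y_0}(\delta)}x^{-(1-\epsilon)\delta}
\]
is at most
\begin{equation}\label{eq:far}
\Pi e^{O(\lambda+v)}(1+u/\lambda)^{-(1-\epsilon)v}\le\Pi e^{O(\lambda)}(1+u/\lambda)^{-(1-2\epsilon)v}.
\end{equation}
For the last step, the factor $e^{O(v)}$ is at most $(1+u/\lambda)^{\epsilon v}$ when $u/\lambda$ is large, and is $e^{O(\lambda)}$ otherwise. As $v\ge u/600$ and $|\alpha|\le\theta$, we obtain \eqref{eq:precise}. \qed

\subsection{Proof of Corollary \ref{cor:P}}
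Put $\epsilon':=\epsilon/3$ and $B:=100+1/(\epsilon'c_0)$. Take
\[
\delta=\frac{(1-\epsilon')c_0}{\log3qT},\quad y=(3qT)^B,\qquad r=R=\frac{(1-\epsilon')c_0}{\log9q},\quad y_0=(9q)^B.
\]
The triples $(\delta,T,y)$ and $(R,3,y_0)$ are regular of type (I), and $1/\Lx\ll\delta\le R$. By \eqref{eq:Theta}, we have $E\log T\le(C\log qT)^\lambda$ and $\Theta_{y_0}(R)\ll\lambda$. By \eqref{eq:Z1} and $\Lx/\ell\asymp\delta\Lx\gg1$, we also have
\[
|\Z(1)|\Lx^{\Ree\alpha}\ll(C\log qT)^\lambda x^{\epsilon'\delta}.
\]
Now combine Theorem \ref{thm:loop}(1) with Proposition \ref{prop:expand}, the latter applied with $y_0$ and $\epsilon'$. \qed

\section{The exponent in the second error term: Proof of Theorem \ref{thm:c}}
We may assume that $q$ is large, since otherwise $x$ is bounded and the value of $c$ is immaterial. For $A\in\{2,7/3\}$, put
\[
D_q(A):=\sum_{\chi\bmod q}\ \sum_{\rho:\,L(\rho,\chi)=0}\frac{q^{A(\beta-1)}}{1+\gamma^2}.
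\]
Fix a small $\eta>0$, and suppose first that
\begin{equation}\label{eq:D}
D_q(A)\le q^{\eta/8}.
\end{equation}
We redefine $y_1:=q^{A/2+\eta}$ and $y:=y_1^{1/(1-\eta)}$, and we take $T:=q^{\eta/50}$. By Cauchy--Schwarz, \eqref{eq:QRH}, \eqref{eq:zeros} and $\sum|\alpha_\chi|^2\le\lambda^2$,
\[
\sum_\chi|\alpha_\chi|\sum_\rho\frac{y_1^{\beta-1}}{1+\gamma^2}\le D_q(A)^{1/2}\Big(\sum_\chi|\alpha_\chi|^2\sum_\rho\frac{q^{2\eta(\beta-1)}}{1+\gamma^2}\Big)^{1/2}\ll\lambda q^{-\eta/20}.
\]
Since $1+\gamma^2\le2(1+t^2)(1+(\gamma-t)^2)$, the zeros contribute $\ll\lambda q^{-\eta/100}$ to $W(t)$ for $|t|\le T$. Thus \eqref{eq:W} holds with $\lambda$ in place of $\theta$.

After Lemma \ref{lem:W}, the proofs in Sections \ref{sec:inputs} and \ref{sec:loop} used the choice of $y_1$ only through $y_1\ge\sqrt y$ and $\log(y/y_1)\gg\ell$. They used the size of $y$ and $T$ relative to $q$ only through \eqref{eq:W}, and to absorb the factor $q$ in \eqref{eq:h}. That factor is unnecessary when $\theta$ is replaced by $\lambda$. The condition on the zeros holds by \eqref{eq:QRH}. Hence Lemma \ref{lem:Z}, Theorem \ref{thm:loop}(2) and Proposition \ref{prop:expand} hold for the present $y$, with $\lambda$ in place of $\theta$ and with $C_0$ depending on $\eta$. The condition on $T$ becomes $T\ge x^{\delta+\varpi}\Lx^2$.

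We now repeat \S\ref{subsec:main} with this $y$ and $T$, and with $y_0=y$. We still have $v\asymp u$ and $\log y_0\asymp\log q$. Since $\log q\ge\Lx^{2/3}$, we have $\lambda,v\le\Lx^{1/3}$ and
\[
(\delta+\varpi)\Lx\ll\Lx^{1/3}\log\Lx=o(\log q).
\]
So the conditions on $\delta$, $y$ and $T$ are satisfied. Now $v\ge(1-\eta)u/(A/2+\eta)$. Therefore \eqref{eq:far} gives \eqref{eq:main} with any prescribed $c<2/A$, provided $\eta$ and $\epsilon$ are small enough in terms of $c$.

It remains to verify \eqref{eq:D}. The zeros with $\beta<1/2$ contribute $O(\log q)$ to $D_q(A)$. Let $N(\sigma,V,\chi)$ count the zeros with $\beta\ge\sigma$ and $|\gamma|\le V$. For $1/2\le\sigma\le1$, $V\ge2$, $Q\ge1$ and any $\epsilon_1>0$, we have
\begin{align*}
\sum_{\chi\bmod q}N(\sigma,V,\chi)&\ll_{\epsilon_1}(qV)^{7(1-\sigma)/3+\epsilon_1},\\
\sum_{d\le Q}\ \sum_{\substack{\chi\bmod d\\ \chi\text{ primitive}}}N(\sigma,V,\chi)&\ll(Q^2V)^{3(1-\sigma)/(2-\sigma)}(\log QV)^{14},
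\end{align*}
by Chen, Gupta and Li \cite[Theorem 1.2]{CGL} and Montgomery \cite[Theorem 12.2]{Mont}, respectively. Split $|\gamma|$ dyadically, and split $\beta$ into intervals of length $1/\log q$. The first estimate gives $D_q(7/3)\ll q^{\epsilon_1}\log q$, which proves part (1).

For part (2), a primitive character of conductor $d$ induces characters to at most $Q/d$ moduli $q\le Q$, and $q^{2(\beta-1)}\le d^{2(\beta-1)}$ for these. We split $d$ dyadically as well, use intervals of length $1/\log Q$ for $\beta$, and note that
\[
\frac{6(1-\sigma)}{2-\sigma}\le1+2(1-\sigma),\qquad\frac{3(1-\sigma)}{2-\sigma}\le1\qquad(1/2\le\sigma\le1).
\]
The second estimate then gives $\sum_{q\le Q}D_q(2)\ll Q(\log Q)^{16}$. So \eqref{eq:D} with $A=2$ fails for only $O(Q^{1-\eta/10})$ moduli $q\le Q$. \qed

\section{Lower bounds: Proofs of Theorem \ref{thm:sharp} and Corollary \ref{cor:range}}\label{sec:lower}
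All our examples use the fact that, for prime $q$, we may prescribe $\varrho(p)$ freely for $p<q$. For $z<q$, let $\mathcal B_z$ be the set of classes of the primes $p\le z$. If $|\varrho|\le1$ and $a_n$ is completely multiplicative with $a_p=\varrho(p)$, then
\begin{equation}\label{eq:G}
G(s)=\exp\Big(\sum_p\sum_{j\ge2}\frac{\varrho(p)^j-\varrho(p^j)}{jp^{js}}\Big),\qquad\|G\|\ll1,\qquad|G(1)|\asymp1.
\end{equation}

\subsection{Proof of Theorem \ref{thm:sharp}(1)}
Put $z:=\sqrt q$ and $b:=\lambda-3/2\ge1$, and take $\varrho=\frac12\chi_0+b1_{\mathcal B_z}$. The function $b1_{\mathcal B_z}$ has mean at most $q^{-3/8}$, so $\alpha\in[1/2,3/4]$. Apply Lemma \ref{lem:Z} to this function, with $y=q^{200}$ and $|s-1|\le1/800$. The terms $n>q$ of $\log\F_y(s)$ contribute $\ll bzq^{-1}q^{1/4}\log q\ll1$, and the other errors are also $O(1)$. Since $|(s-1)L(s,\chi_0)|\asymp1$ in this disc, we obtain
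\[
\frac{\Z(1+w)}{1+w}=U(w)\exp\Big(b\sum_{p\le z}p^{-1-w}\Big)\qquad(|w|\le1/800),
\]
where $U(w)=\sum_iU_iw^i$ is analytic and $|U|\asymp1$. Thus $U_i\ll800^i$.

Let $X_p$ be independent Poisson variables with means $b/p$. Let $m_j$ be the $j$th moment of $\sum_{p\le z}X_p\log p$. Then
\[
\exp\Big(b\sum_{p\le z}\frac{p^{-w}-1}p\Big)=\sum_{j\ge0}\frac{m_j(-w)^j}{j!},
\]
and hence
\begin{equation}\label{eq:mu}
\frac{\mu_j}{\Z(1)}=\sum_{i=0}^j\frac{U_i}{U_0}\cdot\frac{(-1)^{j-i}m_{j-i}}{(j-i)!}.
\end{equation}
The variable $X:=\sum_{\sqrt z<p\le z}X_p$ is Poisson, with mean in $[b/2,b]$. We claim that $(\mathbb EX^j)^{1/j}\gg j/\log(1+j/b)$ for $j\ge1$. For $j\le eb$ this follows from Jensen's inequality. For $j>eb$, take $k:=\lceil j/\log(j/b)\rceil$ and note that
\[
\mathbb P(X=k)\ge e^{-b}(b/2k)^k\ge e^{-O(j)}.
\]
This proves the claim. Since $b\asymp\lambda$, we deduce that
\[
m_j^{1/j}\gg\frac{j\log q}{\log(1+j/\lambda)}.
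\]
By H\"older's inequality, $m_{j-i}\le m_j^{1-i/j}$. Therefore
\[
\frac{m_{j-i}}{(j-i)!}\le\frac{m_j}{j!}\big(jm_j^{-1/j}\big)^i.
\]
If $j\le q^{c'}$ and $q$ is large, then $jm_j^{-1/j}\ll c'$. So for small $c'$, the terms $i\ge1$ in \eqref{eq:mu} total at most half the term $i=0$. It follows that
\[
|\mu_j|\ge|\Z(1)|\Big(\frac{c''\log q}{\log(1+j/\lambda)}\Big)^j
\]
for an absolute $c''>0$. By the reflection formula, $|\Gamma(\alpha-j)|^{-1/j}\gg j$. Taking $j=N+1$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:sharp}(2)}
Fix $\epsilon>0$ with $c(1-\epsilon)>1$, and fix $u_0\ge2$. Let $x=q^{u_0}$, $z=q^{1-\epsilon}$ and $\varrho=1_{\mathcal B_z}$, with $a_n$ as in \eqref{eq:G}. As $q\to\infty$, we have $u\to u_0$ and
\[
S(x)\ge\Psi(x,z)\sim\rho_{\rm D}(u_0/(1-\epsilon))\,x.
\]
By \eqref{eq:size}, $|\Sigma_0(x)|+\E_1\ll\alpha x=o(x)$. As $\Pi\ll\Lx$, estimate \eqref{eq:main} would give $\rho_{\rm D}(u_0/(1-\epsilon))\ll(1+u_0/2)^{-cu_0}$, with a constant independent of $u_0$. This is false for large $u_0$. \qed

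\subsection{Proof of Corollary \ref{cor:range}}
The hypotheses give $|\Sigma_0(x)|\asymp|\Z(1)|x\Lx^{\Ree\alpha-1}$. So for fixed $N$ we have $\E_1\ll|\Sigma_0(x)|(\log q/\Lx)^{N+1}$.

If $\varrho\ge0$, then \eqref{eq:size} gives $\E_2\ll|\Sigma_0(x)|(1+u/K)^{-cu}$. This satisfies the same bound as $\E_1$, because $\Lx/\log q\ll u^2$. Taking $N=0$ proves \eqref{eq:asymp}. In the example of Theorem \ref{thm:sharp}(1) with $\lambda=5/2$, taking $N=1$ gives $|S(x)/\Sigma_0(x)-1|\asymp\log q/\Lx$ whenever this ratio is below a certain constant. This proves part (1).

In general, \eqref{eq:size} gives $\E_2\ll|\Sigma_0(x)|\Lx^{3K}(1+u/K)^{-cu}$. This is $\ll|\Sigma_0(x)|/\Lx$ once $u$ exceeds a large multiple of $\log_2x/\log_3x$, which proves the first assertion of part (2).

For the second we use the function $n^i$, as in Hal\'asz's theorem. Put $z:=q^{1-\epsilon/4}$ and $v:=\Lx/\log z$. Then $v\le\log_2x/((1+\epsilon/2)\log_3x)$, so
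\begin{equation}\label{eq:rho}
\rho_{\rm D}(v)\ge\Lx^{-1/(1+\epsilon/2)+o(1)},\qquad\log z=\Lx^{1+o(1)}.
\end{equation}
Let $\varrho(p)=p^i$ for primes $p\le z$, let $\varrho=1$ on the other coprime classes, and take $a_n$ as in \eqref{eq:G}. Then $\alpha=1+o(1)$. Since $\sum_{p\le z}p^{i-1}\ll1$, formula \eqref{eq:size} gives $|\Sigma_0(x)|=x\Lx^{-1+o(1)}$.

The primes $p\in(z,x]$ with $a_p\ne1$ have reciprocal sum $\ll z\Lx/q$. Hence
\[
S(x)=\sideset{}{'}\sum_{m\le x}m^i\,\Phi(x/m,z)+O(x/\Lx),
\]
where the dash restricts to $z$-smooth $m$, and $\Phi(X,z)$ counts the integers up to $X$ with no prime factor $p\le z$. Write $v_X:=\log X/\log z$, and let $\omega$ be Buchstab's function. We use the standard estimates \cite[Chapters III.5 and III.6]{Ten}
\begin{align*}
\Psi(X,z)&=X\rho_{\rm D}(v_X)+O(1+X/\log z),\\
\Phi(X,z)&=1+1_{X\ge z}\Big(\frac{X\omega(v_X)-z}{\log z}+O\Big(\frac X{(\log z)^2}\Big)\Big),
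\end{align*}
valid for $X\ge1$. Since $\rho_{\rm D}$ is monotone and $|\rho_{\rm D}'|\le1$, partial summation gives
\[
\sideset{}{'}\sum_{m\le x}m^i=\frac{x^{1+i}}{1+i}\rho_{\rm D}(v)+O\Big(\frac x{\log z}\Big),\qquad\sideset{}{'}\sum_{m\le X}m^{i-1}\ll v\quad(X\le x).
\]
As $\omega$ and $\omega'$ are bounded, a second partial summation gives $\sum'_{m\le x/z}m^{i-1}\omega(v_{x/m})\ll v^2$. Also $\sum'_m1/m\ll\log z$. We conclude that
\[
S(x)=\frac{x^{1+i}}{1+i}\rho_{\rm D}(v)+O\Big(\frac{v^2x}{\log z}\Big).
\]
By \eqref{eq:rho}, $|S(x)/\Sigma_0(x)|\to\infty$. \qed

\section{Landau's problem for varying moduli: Proof of Theorem \ref{thm:Landau}}
Here $\varrho=1_\A$, $\lambda=2$ and $\theta=\alpha$, and $G$ is given by \eqref{eq:G}. By \eqref{eq:size},
\begin{equation}\label{eq:Sigma0}
\Sigma_0(x)\asymp\alpha\Z(1)x\Lx^{\alpha-1}\asymp\frac{\alpha\Pi u^\alpha x}\Lx,\qquad\text{so}\qquad\frac{\alpha x}\Lx\ll\Sigma_0(x)\ll\alpha x.
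\end{equation}

\subsection{Proof of part (1)}
If $x<q^2$, then $\N(x)=\N_Y(x)$ and there is nothing to prove. Otherwise \eqref{eq:precise}, \eqref{eq:Sigma0} and $\Lx/\log q\ll u^2$ give
\begin{equation}\label{eq:NS}
\N(x)-S_y(x)=\Sigma_0(x)\big(1+O(\log q/\Lx)\big)\qquad(y=Y\text{ or }y=Y^2).
\end{equation}
Write $\F_yG=B_1B_2$, where $B_1(s):=\prod_{p\in\A}(1-p^{-s})^{-\tau(p)}$. The coefficients of $B_1$ lie in $[0,1]$, and their sum up to $x$ lies between $\N_{\sqrt y}(x)$ and $\N_y(x)$. Moreover
\[
\log B_2(s)=\sum_p\sum_{j\ge2}\frac{(1-\tau(p))\varrho(p)-(1-\tau(p^j))\varrho(p^j)}{jp^{js}},
\]
and only terms with $p^j>\sqrt y$ occur. At $s=1$ their absolute values add up to $O(y^{-1/4})$. So the factor $B_2$ changes the partial sum by $O(xy^{-1/4})$, and
\[
S_Y(x)-O(xY^{-1/4})\le\N_Y(x)\le S_{Y^2}(x)+O(xY^{-1/4}).
\]
As $xY^{-1/4}\ll\Sigma_0(x)/\Lx$, the result follows from \eqref{eq:NS}. \qed

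\subsection{Proof of part (2)}
We may assume that $x$ is large. Put $J:=\sqrt{\Lx\log\Lx}$. In our range $u\gg\sqrt{\Lx/\log\Lx}$, so $(1+u/2)^{-cu}\le e^{-2c_1J}$ for an absolute $c_1>0$. If $\alpha\ge e^{-c_1J}$, the result follows from Theorem \ref{thm:main} and \eqref{eq:Sigma0}.

Suppose then that $\alpha<e^{-c_1J}$, so that $\log q\asymp\log(1/\alpha)\asymp J$. Take
\[
y=Y,\qquad T=x^4,\qquad\delta=(1+\epsilon/4)\log(1/\alpha)/\Lx.
\]
Then $\delta\ell\asymp\log\Lx$. Hence the triple is admissible and $y^\delta\le\Lx^{O(1)}$. Put $k:=|\A|$. Since $\log k+\log(1/\alpha)\le\log q$, we have
\[
\delta\log k\le\Big(1+\frac\epsilon4\Big)\frac{(\log q)^2}{4\Lx}\le\Big(\frac12-\frac\epsilon8\Big)\log\Lx.
\]
At most $k$ prime powers below $q$ lie in $\A$, and the $j$th prime power is $\gg j\log2j$. Each later interval $(jq,(j+1)q]$ contains $k$ integers lying in $\A$. Therefore
\[
\Theta_y(\delta)\le\log E\ll\sum_{j\le k}(j\log2j)^{\delta-1}+\alpha y^\delta\ell\ll k^\delta\log\Lx\ll\sqrt\Lx=o(J).
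\]
Theorem \ref{thm:loop}(2) now gives
\[
\N(x)-\M_\delta(x)\ll x\alpha^{1+\epsilon/4}e^{o(J)}\ll\frac{\alpha x}{\Lx^2}\ll\frac{\Sigma_0(x)}\Lx.
\]
Proposition \ref{prop:expand}, with $N=0$ and $r=1/\ell$, gives
\[
\M_\delta(x)-\Sigma_0(x)\ll\Sigma_0(x)\Big(\frac\ell\Lx+\alpha^{1/2}e^{o(J)}\Big)\ll\Sigma_0(x)\frac{\log q}\Lx.
\]
This proves part (2). \qed

\subsection{Proof of part (3)}
Take $\A=\mathcal B_z$ with $z:=e^{J/\sqrt2}$, and put $v:=\Lx/\log z$. Canfield, Erd\H os and Pomerance \cite{CEP} proved that $\Psi(x,z)=xv^{-(1+o(1))v}$ when $v\to\infty$ and $z\ge(\log x)^2$. Thus
\[
\N(x)\ge\Psi(x,z)=xe^{-(1/\sqrt2+o(1))J}.
\]
On the other hand, \eqref{eq:Sigma0} gives $\Sigma_0(x)\ll\alpha x\ll xz/q$. Hence
\[
\N(x)/\Sigma_0(x)\ge\exp\big((\sqrt{2+\epsilon}-\sqrt2+o(1))J\big),
\]
which tends to infinity. \qed

\end{document}
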